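\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{define}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{oques}[theorem]{Open Question}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dualrank}{\operatorname{dualrank}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\qed}{\hfill\ \rule{2mm}{2mm}\par\medskip}

\begin{document}

\title{Reconstruction of the Maximal and Minimal Decks of Ordered Sets
and of the Neighborhoods of the Removed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite ordered set with at least four elements, the deck
determines the maximal deck and the minimal deck. More precisely, it
determines the multiset of triples that consist of a card and the ideal
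and the filter of the removed point. Hence order reconstruction is a
special case of Ramachandran's conjecture for digraphs. The main step is
to show that, except for one explicit family of pairs, the extremal deck
alone determines the maximal and the minimal deck. The extremal deck also
suffices to reconstruct the ordered sets with a minmax pair of
pseudo-similar points.
\end{abstract}

\noindent
{\bf AMS subject classification (2020):} 06A07, 05C60\\
{\bf Key words:} Reconstruction, ordered set, maximal deck, minimal deck,
extremal deck, pseudo-similar points

\section{Introduction}

All ordered sets in this paper are finite, and subsets carry the induced
order. The isomorphism type of $P\setminus\{x\}$, where $x\in P$, is a
{\bf card} of the ordered set $P$. Listing the cards with their
multiplicities gives the {\bf deck}
${\cal D}_P=\langle P\setminus\{x\}:x\in P\rangle$. A parameter of $P$, or
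$P$ itself, is {\bf reconstructible} iff it is the same, up to
isomorphism, for all ordered sets with deck ${\cal D}_P$.

\begin{oques}
The {\bf Reconstruction Problem.} Is every ordered set with at least $4$
elements reconstructible? The {\bf Reconstruction Conjecture} asserts
that it is.
\end{oques}

We write $\min(P)$ and $\max(P)$ for the sets of minimal and of maximal
elements, and we call the points of their union {\bf extremal}. The
{\bf ideal} of $x$ is $\dn x=\{p\in P:p\leq x\}$ and its {\bf filter} is
$\up x=\{p\in P:p\geq x\}$. The {\bf rank} and the {\bf dual rank} of $x$
are one less than the largest size of a chain in $\dn x$ and in $\up x$,
respectively. The {\bf maximal deck} and the {\bf minimal deck} are
\[
{\cal D}_P^{\max}=\langle P\setminus\{x\}:x\in\max(P)\rangle,\qquad
{\cal D}_P^{\min}=\langle P\setminus\{x\}:x\in\min(P)\rangle .
\]
Their members are the {\bf maximal cards} and the {\bf minimal cards}.
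The {\bf extremal deck} ${\cal E}_P$ is the multiset sum of these two
decks. It does not record which card came from which summand, and an
isolated point contributes its card twice. A pair
$(l,h)\in\min(P)\times\max(P)$ with
$P\setminus\{l\}\cong P\setminus\{h\}$ is a {\bf minmax pair of
pseudo-similar points}.

Kratsch and Rampon \cite{KR} showed how to identify one minimal card in
the deck. Schr\"oder \cite{SchrRanks} reconstructed the extremal deck, the
nonextremal cards of each rank, and the ordered sets with a minmax pair of
pseudo-similar points. He separated the maximal cards from the minimal
cards in width $3$ (Corollary 8.1 of \cite{SchrRanks}) and left the
general case open (Remark 5.3 and Section 8 of \cite{SchrRanks}).
Cintioli \cite{Cin} recently used the separation in width $3$ to complete
the reconstruction of the ordered sets of that width. Our main result
settles the general case, and it extends Theorem 1.2 of \cite{SchrRanks}
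to all cards.

\begin{theorem}
\label{main}
Let $P$ and $Q$ be ordered sets with at least $4$ elements and equal
decks. Then there is a bijection $\sigma:P\to Q$ such that, for all
$x\in P$,
\[
P\setminus\{x\}\cong Q\setminus\{\sigma(x)\},\qquad
\dn x\cong\dn\sigma(x),\qquad \up x\cong\up\sigma(x).
\]
In particular, the maximal deck, the minimal deck and, for every
$r\geq0$, the deck $\langle P\setminus\{x\}:\rank(x)=r\rangle$ are
reconstructible.
\end{theorem}

The separation turns out to require only the extremal cards. Let
$X\oplus Y$ denote the {\bf linear sum}, in which all of $X$ lies below
all of $Y$. Let $\bullet$ be a singleton, let $A$ be a two-element
antichain, and let $A_k$ be the linear sum of $k$ copies of $A$, with
$A_0=\emptyset$. For $k\geq1$, set
\[
\Lambda_k:=A_k\oplus\bullet,\qquad V_k:=\bullet\oplus A_k .
\]

\begin{theorem}
\label{split}
Two ordered sets have equal extremal decks and different maximal decks
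iff, for some $k\geq1$, one of them is isomorphic to $\Lambda_k$ and the
other to $V_k$. In all other cases, ordered sets with equal extremal
decks have equal maximal decks and equal minimal decks.
\end{theorem}

Equal maximal and minimal decks do not force isomorphism in general, see
\cite{SchrEx}. They do for the class in Theorem 1.3 of \cite{SchrRanks},
and we can strengthen that theorem as follows.

\begin{theorem}
\label{minmax}
Let $P$ be an ordered set with a minmax pair of pseudo-similar points.
Then every ordered set $Q$ with ${\cal E}_Q={\cal E}_P$ is isomorphic to
$P$.
\end{theorem}

Section \ref{known} lists the results that we quote. They are not needed
for Theorems \ref{split} and \ref{minmax}, which rest on two
observations. First, removing a maximal element commutes with removing a
minimal element (Section \ref{algebra}). Second, an isomorphism from a
maximal card to a minimal card strictly increases a certain invariant at
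every point (Section \ref{isos}). In Section \ref{splitproof}, these facts
turn a counterexample into a smaller one. Theorem \ref{main} is proved in
Section \ref{mainproof}, and Section \ref{conclusion} draws some
consequences.

\section{Known Reconstructible Parameters}
\label{known}

An ordered set is {\bf connected} iff its comparability graph is
connected, and its {\bf components} are those of this graph. It is
{\bf coconnected} iff it is not a linear sum of two nonempty sets.

\begin{prop}
\label{background}
Let $P$ and $Q$ be ordered sets with at least $4$ elements and equal
decks.
\begin{enumerate}
\item
\label{bg1}
(See Theorems 4.3 and 4.7 of \cite{KR}.) If $P$ is not connected or not
coconnected, then $P\cong Q$.
\item
\label{bg2}
(See Corollary 6.4 of \cite{KR} and Lemma 4.1 of \cite{SchrRanks}.) If $P$
is connected, then $P\setminus\min(P)\cong Q\setminus\min(Q)$ and, dually,
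$P\setminus\max(P)\cong Q\setminus\max(Q)$.
\item
\label{bg3}
(See Proposition 4.3 of \cite{SchrNeigh}.) The multisets of isomorphism
types $\langle\dn x:x\in P\rangle$ and $\langle\dn y:y\in Q\rangle$ are
equal. Dually, the same is true for the filters. \qed
\end{enumerate}
\end{prop}

\begin{theorem}
\label{schroeder}
(See Theorem 1.2 of \cite{SchrRanks}.) Let $P$ and $Q$ be connected
ordered sets with at least $4$ elements and equal decks. Then
${\cal E}_P={\cal E}_Q$. Moreover, for every $r>0$, the nonmaximal points
of rank $r$ produce the same multiset of cards in $P$ as in $Q$. \qed
\end{theorem}

\section{Calculating with Extremal Decks}
\label{algebra}

Let ${\cal R}$ be the free abelian group on the isomorphism types of
ordered sets, including the empty set. We use the same symbol for an
ordered set and its type, and we regard multisets of types as elements of
${\cal R}$. With disjoint union as its multiplication, ${\cal R}$ is the
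polynomial ring over $\mathbb Z$ whose variables are the nonempty
connected types. Define linear maps $D^+,D^-,E:{\cal R}\to{\cal R}$ by
\[
D^+(P):=\sum_{x\in\max(P)}P\setminus\{x\},\qquad
D^-(P):=\sum_{x\in\min(P)}P\setminus\{x\},
\]
and $E:=D^++D^-$. Thus $E(P)$ is the extremal deck of $P$. It consists of
\[
e(P):=|\max(P)|+|\min(P)|
\]
cards, so it is nonzero unless $P$ is empty. In particular, $E(P)=E(Q)$
implies $|P|=|Q|$ and $e(P)=e(Q)$. A point is maximal or minimal iff it is
so in its component, which gives the product rule
$E(PQ)=E(P)Q+PE(Q)$.

\begin{lem}
\label{commute}
$D^+D^-=D^-D^+$. Consequently, $ED^+=D^+E$.
\end{lem}

{\bf Proof.}
For $l\in\min(P)$ and $h\in\max(P)$, we have
\begin{equation}
\label{keep}
\max(P\setminus\{l\})=\max(P)\setminus\{l\},\qquad
\min(P\setminus\{h\})=\min(P)\setminus\{h\}.
\end{equation}
Therefore both compositions send $P$ to the sum of the sets
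$P\setminus\{l,h\}$ over all pairs $(l,h)\in\min(P)\times\max(P)$ with
$l\neq h$. \qed

The next proof adapts the classical largest component argument for the
reconstruction of disconnected graphs, see \cite{Kelly}.

\begin{lem}
\label{connected}
If $E(P)=E(Q)$ and $P\not\cong Q$, then $P$ and $Q$ are connected and have
at least $2$ elements.
\end{lem}

{\bf Proof.}
Because $|P|=|Q|$ and $P\not\cong Q$, both sets have at least $2$
elements. Among all components of $P$ and of $Q$, let $K$ be one of
largest size. Write $P=K^aP'$ and $Q=K^bQ'$, where $P'$ and $Q'$ have no
component isomorphic to $K$. We may assume $a\geq b$, so $a\geq1$. By the
choice of $K$, the variable $K$ occurs in none of $E(K)$, $E(P')$ and
$E(Q')$. The product rule gives
\[
aK^{a-1}E(K)P'+K^aE(P')=bK^{b-1}E(K)Q'+K^bE(Q'),
\]
where the first term on the right is absent if $b=0$.

If $a=b$, then the coefficients of $K^{a-1}$ yield $P'=Q'$, which is
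excluded. Hence $a>b$. The coefficients of $K^a$ now yield $E(P')=0$, so
$P'$ is empty and the left side is $aK^{a-1}E(K)$. If we had $b\geq1$, the
right side would have a nonzero term of degree $b-1<a-1$ in $K$. Thus
$b=0$, and then $a=1$. We have shown that $P=K$ is connected.

{\em Claim. There is an extremal $v\in P$ such that $P\setminus\{v\}$ is
connected.}
Let $X:=\min(P)\cup\max(P)$. For $p\in P$, let
$X_p:=X\cap(\dn p\cup\up p)$. Each $X_p$ is connected, because every
minimal element below $p$ is comparable to every maximal element above
$p$. If $p<p'$, then $X_p\cap X_{p'}\neq\emptyset$. Hence $X$ is
connected. Let $v$ be a leaf of a spanning tree of the comparability graph
of $X$. Then $X\setminus\{v\}$ is connected. Every nonextremal point is
comparable to at least two points of $X$, and so to a point of
$X\setminus\{v\}$. This proves the {\em Claim}.

Suppose that $Q$ is disconnected. Because the connected set
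$P\setminus\{v\}$ is a card of $Q$, the set $Q$ consists of a copy of
$P\setminus\{v\}$ and an isolated point. The point $v$ is not both maximal
and minimal, so $e(P\setminus\{v\})\geq e(P)-1$. We obtain
$e(Q)=e(P\setminus\{v\})+2>e(P)$, a contradiction. \qed

\section{Isomorphisms Between Maximal and Minimal Cards}
\label{isos}

The following invariant is a weighted count of walks in the comparability
graph, in the spirit of iterated degree sequences.

\begin{define}
Let $P$ be an ordered set and let $v\in P$. Call $w$ a {\bf neighbor} of
$v$ iff $w<v$ or $w>v$. For $k\geq0$, define
\[
g_0^P(v):=|\dn v|-|\up v|,\qquad
g_{k+1}^P(v):=\sum_{w\text{ neighbor of }v}g_k^P(w).
\]
The {\bf potential} of $v$ is the sequence
$g^P(v):=\left(g_0^P(v),g_1^P(v),\ldots\right)$. Potentials are compared in
the lexicographic order $\prec$, which is a linear order.
\end{define}

\begin{lem}
\label{potential}
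Let $P$ be a connected ordered set, let $Q$ be an ordered set, let
$x\in\max(P)$ and $y\in\min(Q)$, and let
$\Phi:P\setminus\{x\}\to Q\setminus\{y\}$ be an isomorphism. Then
$g^P(v)\prec g^Q(\Phi(v))$ for all $v\in P\setminus\{x\}$.
\end{lem}

{\bf Proof.}
Use $\Phi$ to identify the two cards with one ordered set $C$. Let $N$ be
the set of all $v\in C$ such that $v<x$ in $P$ or $v>y$ in $Q$. For
$v\in C$, let $\rho(v)$ be the distance from $v$ to $N$ in the
comparability graph of $C$. This distance is finite, because a shortest
path from $v$ to $x$ in $P$ enters $N$ before it leaves $C$. It suffices
to prove, for all $k\geq0$ and $v\in C$, that
\begin{equation}
\label{firstdiff}
g_k^Q(v)=g_k^P(v)\ \text{ if }\rho(v)>k,\qquad
g_k^Q(v)>g_k^P(v)\ \text{ if }\rho(v)=k.
\end{equation}

In passing from $P$ to $Q$, a point $v\in C$ loses an upper bound if
$v<x$, and it gains a lower bound if $v>y$. Nothing else changes, because
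$x$ is maximal and $y$ is minimal. Each of these two changes raises
$g_0(v)$ by $1$, so (\ref{firstdiff}) holds for $k=0$.

Assume that (\ref{firstdiff}) holds for $k$, and let $\rho(v)\geq k+1$.
Then $v\notin N$, so $v$ has the same neighbors in $P$ as in $Q$. All of
these neighbors $w$ lie in $C$ and satisfy $\rho(w)\geq k$. At least one
satisfies $\rho(w)=k$ iff $\rho(v)=k+1$. Summation over the neighbors
proves (\ref{firstdiff}) for $k+1$. \qed

That the iterates of $l$ exhaust $P$ in the next lemma is due to
Schr\"oder (Lemmas 2.2 and 3.3 of \cite{SchrPseudo}). The potential gives
a short proof.

\begin{lem}
\label{shift}
Let $P$ be a connected ordered set with $n\geq2$ elements and a minmax
pair $(l,h)$ of pseudo-similar points. Then there are an enumeration
$l=p_0,p_1,\ldots,p_{n-1}=h$ of $P$ and a nonempty set
$S\subseteq\{1,\ldots,n-1\}$ such that
\[
p_i<p_j\quad\text{iff}\quad j-i\in S .
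\]
With $s:=\min S$, the minimal elements are $p_0,\ldots,p_{s-1}$ and the
maximal elements are $p_{n-s},\ldots,p_{n-1}$.
\end{lem}

{\bf Proof.}
Let $\Phi:P\setminus\{h\}\to P\setminus\{l\}$ be an isomorphism. As a
bijection between these two sets, $\Phi$ decomposes $P$ into one path
$l,\Phi(l),\ldots,h$ and some cycles. By Lemma \ref{potential}, there are
no cycles. Thus $p_i:=\Phi^i(l)$ enumerates $P$. For $i,j\leq n-2$, we
have $p_i<p_j$ iff $p_{i+1}<p_{j+1}$, so the truth of $p_i<p_j$ depends
only on $j-i$. No negative difference occurs, because $p_0$ is minimal.
Hence $S:=\{j:p_0<p_j\}$ is as required, and it is nonempty because $P$ is
connected. The last statement follows at once. \qed

The first step of the following proof is the observation behind Theorem
3.4 of \cite{SchrPseudo}, namely that ideal sizes determine these sets.

\begin{lem}
\label{twoshifts}
Let $P$ and $Q$ be connected ordered sets with $n\geq2$ elements and with
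minmax pairs $(l,h)$ and $(l',h')$ of pseudo-similar points, respectively.
If $P\setminus\{h\}\cong Q\setminus\{h'\}$ and $E(P)=E(Q)$, then
$P\cong Q$.
\end{lem}

{\bf Proof.}
By Lemma \ref{shift}, we may regard $P$ and $Q$ as orders on the same
points $p_0,\ldots,p_{n-1}$, given by sets $S$ and $S'$. In
$P\setminus\{h\}$, the point $p_j$ has $|S\cap\{1,\ldots,j\}|$ strict lower
bounds. These numbers are nondecreasing in $j$, so their multiset
determines $S\setminus\{n-1\}$. Hence
$S\setminus\{n-1\}=S'\setminus\{n-1\}$.

Suppose that $S\neq S'$, say $n-1\in S\setminus S'$. Then $P$ arises from
$Q$ by adding the single comparability $p_0<p_{n-1}$. Let $s:=\min S'$. We
have $s\leq n-2$, so $s=\min S$, too. Moreover $s\geq2$, for otherwise $Q$
would be a chain and $n-1$ would be in $S'$. Thus $P$ and $Q$ have the
same minimal elements and the same maximal elements, and $p_1$ is a
minimal element other than $p_0$ and $p_{n-1}$. For every extremal $v$,
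the card $P\setminus\{v\}$ has at least as many comparable pairs as
$Q\setminus\{v\}$, and for $v=p_1$ it has more. This contradicts
$E(P)=E(Q)$. \qed

\section{Proofs of Theorems \ref{split} and \ref{minmax}}
\label{splitproof}

We first determine how the maximal decks of two sets with equal extremal
decks can differ.

\begin{lem}
\label{descent}
Let $P$ and $Q$ be ordered sets with $n$ elements such that $E(P)=E(Q)$
and $D^+(P)\neq D^+(Q)$. Then one of the following holds.
\begin{enumerate}
\item
\label{desc1}
For some $k\geq1$, one of $P,Q$ is isomorphic to $\Lambda_k$ and the other
to $V_k$.
\item
\label{desc2}
We have $|\max(P)|=|\max(Q)|$, and there are nonisomorphic ordered sets
$C,C'$ with $n-1$ elements such that $E(C)=E(C')$, such that
$|\max(C)|=|\max(C')|$, and such that a maximal card of $C'$ is isomorphic
to a minimal card of $C$.
\end{enumerate}
\end{lem}

{\bf Proof.}
By Lemma \ref{connected}, $P$ and $Q$ are connected and $n\geq2$. Consider
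the $\prec$-largest potential of a point of $P$ or of $Q$. Because the
statement is symmetric in $P$ and $Q$, we may assume that it is attained
at a point $x\in P$. Set
\[
\mu:=D^+(P)-D^+(Q)=D^-(Q)-D^-(P)\neq0 .
\]
Write $\mu=\mu_+-\mu_-$, where $\mu_+$ and $\mu_-$ are multisets with no
type in common. Then $\mu_+$ is a submultiset of $D^+(P)$ and of $D^-(Q)$,
and $\mu_-$ is a submultiset of $D^+(Q)$ and of $D^-(P)$. By Lemma
\ref{commute}, $E(\mu)=D^+(E(P)-E(Q))=0$. That is,
\begin{equation}
\label{balance}
E(\mu_+)=E(\mu_-).
\end{equation}
All cards are nonempty, so $E$ does not vanish on a nonempty multiset of
cards. Hence neither $\mu_+$ nor $\mu_-$ is empty.

{\em Claim. The point $x$ is maximal, and $\mu_+$ consists of the single
card $C:=P\setminus\{x\}$.}
Let $z\in\max(P)$ be such that $P\setminus\{z\}$ occurs in $\mu_+$. Then
there is an isomorphism $\Phi$ from $P\setminus\{z\}$ to a minimal card of
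$Q$. If $z\neq x$, then Lemma \ref{potential} gives
$g^P(x)\prec g^Q(\Phi(x))$, contrary to the choice of $x$. So $z=x$.
Because $\mu_+$ is a nonempty submultiset of $D^+(P)$, this proves the
{\em Claim}.

Write $\mu_-=C_1+\cdots+C_t$ with $t\geq1$. Adding up the coefficients of
$\mu$ gives
\begin{equation}
\label{count}
t-1=|\max(Q)|-|\max(P)|=|\min(P)|-|\min(Q)| .
\end{equation}
The set $C$ is a maximal card of $P$ and a minimal card of $Q$. Each $C_i$
is a maximal card of $Q$ and a minimal card of $P$. As $P$ and $Q$ have no
isolated points, (\ref{keep}) yields
\begin{equation}
\label{numbers}
\begin{aligned}
|\min(C)|&=|\min(P)|,&\qquad|\max(C)|&=|\max(Q)|,\\
|\min(C_i)|&=|\min(Q)|,&|\max(C_i)|&=|\max(P)|.
\end{aligned}
\end{equation}

{\em Case 1: $t=1$.}
Let $C':=C_1$. Then $C\not\cong C'$, and $E(C)=E(C')$ by (\ref{balance}).
By (\ref{count}) and (\ref{numbers}), the four sets $P,Q,C,C'$ have equally
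many maximal elements. There is a $y\in\min(P)$ with
$C'\cong P\setminus\{y\}$, and $y\neq x$. The set $P\setminus\{x,y\}$ is a
maximal card of $C'$ and a minimal card of $C$. Thus part \ref{desc2}
holds.

{\em Case 2: $t\geq2$.}
Because $C_1$ is a maximal card of $Q$, we have
$|\max(P)|=|\max(C_1)|\geq|\max(Q)|-1$. So $t=2$ by (\ref{count}). Let
$a:=|\min(Q)|$ and $b:=|\max(P)|$. Then $|\min(P)|=a+1$ and
$|\max(Q)|=b+1$. Counting the cards on both sides of (\ref{balance}) with
the help of (\ref{numbers}), we obtain
\[
(a+1)+(b+1)=e(C)=e(C_1)+e(C_2)=2(a+b).
\]
Hence $a=b=1$. It follows that $P=C\oplus\bullet$, that
$Q\cong\bullet\oplus C$, that $D^-(P)=D^+(Q)=C_1+C_2$, and that each $C_i$
has a least and a greatest element.

Removing either of the two minimal elements of $P$ leaves a set with a
least element, which must be the other minimal element. So both minimal
elements lie below all remaining points. Therefore $C\cong A\oplus X$ and
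$C_1\cong\bullet\oplus X\oplus\bullet$ for a possibly empty ordered set
$X$. The dual argument in $Q$ gives $C\cong X'\oplus A$ and
$C_1\cong\bullet\oplus X'\oplus\bullet$ for some $X'$. Thus $X\cong X'$, and
$A\oplus X\cong X\oplus A$.

Let $X=X_1\oplus\cdots\oplus X_m$, $m\geq0$, be the decomposition into
nonempty coconnected summands. Such decompositions are unique, so the
sequences $(A,X_1,\ldots,X_m)$ and $(X_1,\ldots,X_m,A)$ are termwise
isomorphic. Hence every $X_i$ is isomorphic to $A$, and $C\cong A_{m+1}$.
Thus part \ref{desc1} holds. \qed

The second alternative is eliminated by proving two statements
simultaneously.

\begin{prop}
\label{induction}
Let $P$ and $Q$ be nonempty ordered sets with $E(P)=E(Q)$ and
$|\max(P)|=|\max(Q)|$. Then the following hold.
\begin{enumerate}
\item
\label{ind1}
$D^+(P)=D^+(Q)$ and $D^-(P)=D^-(Q)$.
\item
\label{ind2}
If a maximal card of $P$ is isomorphic to a minimal card of $Q$, then
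$P\cong Q$.
\end{enumerate}
\end{prop}

{\bf Proof.}
We use induction on $n=|P|=|Q|$. The case $n=1$ is trivial, so let
$n\geq2$.

Suppose that $D^+(P)\neq D^+(Q)$. Part \ref{desc1} of Lemma \ref{descent}
cannot hold, because $\Lambda_k$ has one maximal element and $V_k$ has
two. Part \ref{desc2} of that lemma contradicts part \ref{ind2} of the
induction hypothesis, applied to $C'$ and $C$. Hence $D^+(P)=D^+(Q)$.
Subtracting this from $E(P)=E(Q)$ completes the proof of part \ref{ind1}.

For part \ref{ind2}, let $h\in\max(P)$ and $l'\in\min(Q)$ satisfy
$P\setminus\{h\}\cong Q\setminus\{l'\}$. By Lemma \ref{connected}, we may
assume that $P$ and $Q$ are connected. Part \ref{ind1} provides
$l\in\min(P)$ and $h'\in\max(Q)$ such that
\[
P\setminus\{l\}\cong Q\setminus\{l'\}\cong P\setminus\{h\}\cong
Q\setminus\{h'\}.
\]
Now Lemma \ref{twoshifts} shows that $P\cong Q$. \qed

{\bf Proof of Theorem \ref{split}.}
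For $k\geq1$, the extremal decks of $\Lambda_k$ and $V_k$ both consist of
one copy of $A_k$ and two copies of $\bullet\oplus A_{k-1}\oplus\bullet$.
Their maximal decks have different sizes.

Conversely, let $E(P)=E(Q)$ and $D^+(P)\neq D^+(Q)$. By Proposition
\ref{induction}, $|\max(P)|\neq|\max(Q)|$. So part \ref{desc1} of Lemma
\ref{descent} holds. Finally, if $E(P)=E(Q)$ and $D^+(P)=D^+(Q)$, then
$D^-(P)=D^-(Q)$. \qed

{\bf Proof of Theorem \ref{minmax}.}
Let $(l,h)$ be a minmax pair of pseudo-similar points of $P$, and let
$E(Q)=E(P)$. By Lemma \ref{connected}, we may assume that $P$ is connected
and has at least $2$ elements. By Lemma \ref{shift},
$|\min(P)|=|\max(P)|$, so $P$ is not isomorphic to any $\Lambda_k$ or
$V_k$. By Theorem \ref{split}, $P$ and $Q$ have equal maximal decks and
equal minimal decks. In particular, $|\max(P)|=|\max(Q)|$, and
$P\setminus\{h\}\cong P\setminus\{l\}$ is a minimal card of $Q$. Part
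\ref{ind2} of Proposition \ref{induction} gives $P\cong Q$. \qed

\section{Proof of Theorem \ref{main}}
\label{mainproof}

It remains to pass from ranks to ideals and filters. As is customary for
pseudo-similar points (see \cite{GK,SchrPseudo}), we follow the iterates of
one point under an isomorphism between the two cards.

\begin{lem}
\label{samerank}
Let $X$ be an ordered set and let $x,y\in X$ have the same rank. If
$X\setminus\{x\}\cong X\setminus\{y\}$, then $\dn x\cong\dn y$ and
$\up x\cong\up y$.
\end{lem}

{\bf Proof.}
We may assume $x\neq y$. Let $\Phi:X\setminus\{x\}\to X\setminus\{y\}$ be
an isomorphism. The iterates $p_i:=\Phi^i(y)$ form a path
$\Pi=\{p_0,\ldots,p_k\}$ with $p_k=x$, and $\Phi$ restricts to an
automorphism of $\Omega:=X\setminus\Pi$. For $0\leq i\leq k$, the map
$\Phi^i$ is an isomorphism from $\Omega\cap\dn p_0$ onto
$\Omega\cap\dn p_i$, and from $\Omega\cap\up p_0$ onto $\Omega\cap\up p_i$.
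It therefore suffices to show that $\Pi$ is an antichain.

The truth of $p_i<p_j$ depends only on $j-i$. Let $S$ be the set of
differences for which it holds. Suppose that $S$ contains numbers $s$ and
$-t$ with $s,t>0$, and choose them so that $s+t$ is as small as possible.
Then $p_t<p_0<p_s$, so $s\neq t$ and $s-t\in S$. Replacing $s$ with $s-t$
if $s>t$, or $t$ with $t-s$ if $t>s$, contradicts the choice of $s$ and
$t$. Thus all elements of $S$ have the same sign. After interchanging $x$
and $y$ and inverting $\Phi$ if necessary, we may assume that they are
positive.

Now all strict lower bounds of $p_0$ lie in $\Omega$, and every $p_i$ has
an isomorphic copy of this set of lower bounds below it. Hence
$\rank(p_i)\geq\rank(p_0)$ for all $i$. Any $s\in S$ would give
$\rank(x)=\rank(p_k)>\rank(p_{k-s})\geq\rank(y)$. So $S$ is empty. \qed

{\bf Proof of Theorem \ref{main}.}
We may assume that $P\not\cong Q$. By part \ref{bg1} of Proposition
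\ref{background}, both sets are connected and coconnected. In particular,
neither is isomorphic to any $\Lambda_k$ or $V_k$. By Theorem
\ref{schroeder}, ${\cal E}_P={\cal E}_Q$, and so, by Theorem \ref{split},
\[
{\cal D}_P^{\max}={\cal D}_Q^{\max},\qquad
{\cal D}_P^{\min}={\cal D}_Q^{\min}.
\]
Together with the second statement of Theorem \ref{schroeder}, this
provides a bijection $\sigma:P\to Q$ with
$P\setminus\{x\}\cong Q\setminus\{\sigma(x)\}$ for all $x$, which maps
maximal points to maximal points, minimal points to minimal points, and
nonextremal points to nonextremal points of the same rank. Fix $x\in P$
and let $y:=\sigma(x)$.

{\em Case 1: $x$ is extremal.}
By duality, assume that $x$ and $y$ are maximal. Their filters are
singletons. The multiset of ideals of $P$ consists of $\dn x$ and the
ideals of $P\setminus\{x\}$, and likewise for $Q$ and $y$. Part \ref{bg3}
of Proposition \ref{background} gives $\dn x\cong\dn y$.

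{\em Case 2: $x$ is not extremal.}
Let $W_P:=P\setminus\min(P)$ and $W_Q:=Q\setminus\min(Q)$. Removing a
nonminimal point does not change the set of minimal elements. So an
isomorphism between the two cards restricts to an isomorphism
$W_P\setminus\{x\}\to W_Q\setminus\{y\}$. By part \ref{bg2} of Proposition
\ref{background}, there is an isomorphism $\Psi:W_Q\to W_P$. Then
$W_P\setminus\{x\}\cong W_P\setminus\{\Psi(y)\}$, and both $x$ and
$\Psi(y)$ have rank $\rank_P(x)-1$ in $W_P$. By Lemma \ref{samerank}, they
have isomorphic filters in $W_P$. Filters in $W_P$ and $W_Q$ are the same
as in $P$ and $Q$, so $\up x\cong\up y$.

Now apply the same argument to $P\setminus\max(P)$ and
$Q\setminus\max(Q)$. In these sets, ranks and ideals are the same as in
$P$ and $Q$. Hence Lemma \ref{samerank} gives $\dn x\cong\dn y$. \qed

\section{Conclusion}
\label{conclusion}

The bound $4$ in Theorem \ref{main} is best possible, because $\Lambda_1$
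and $V_1$ have equal decks and different maximal decks.

Ramachandran \cite{Rama} conjectured that a digraph is determined by its
deck if each card comes with the in-degree and the out-degree of the
removed vertex. Schr\"oder noted in Section 8 of \cite{SchrRanks} that
reconstructing the maximal and minimal decks would link this conjecture to
order reconstruction. The link is now unconditional.

\begin{cor}
The Reconstruction Conjecture for ordered sets is equivalent to
Ramachandran's conjecture for the digraphs of strict order relations on at
least $4$ points.
\end{cor}

{\bf Proof.}
In the digraph of the relation $<$, a point $x$ has in-degree $|\dn x|-1$
and out-degree $|\up x|-1$. By Theorem \ref{main}, ordered sets with at
least $4$ elements and equal decks also have equal decks with these
degrees attached. So Ramachandran's conjecture for these digraphs implies
the Reconstruction Conjecture. For the converse, note that being a strict
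order is a condition on sets of at most $3$ vertices. Hence, on at least
$4$ vertices, every digraph with the same deck as a strict order is itself
a strict order. \qed

Theorem \ref{main} does not say where on a card the lower and the upper
bounds of the removed point lie. A first step in that direction is to
reconstruct the {\bf marked ranked deck} of \cite{SchrEx}, in which every
point of every card is labelled with its rank in the original set. This
can now be done for a class that includes all graded ordered sets.

\begin{cor}
Let $P$ be an ordered set with at least $4$ elements in which every point
lies on a longest chain. Then the marked ranked deck of $P$ is
reconstructible.
\end{cor}

{\bf Proof.}
Let $Q$ have the same deck as $P$, and let $\sigma$ be as in Theorem
\ref{main}. By hypothesis, the sum of rank and dual rank has a constant
value $c$ on $P$. Because $\sigma$ preserves both summands, the sum equals
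$c$ on $Q$, too. Let $x\in P$ have rank $r$, let $C:=P\setminus\{x\}$ and
let $w\in C$. Removing $x$ can change only the ranks of points above $x$
and the dual ranks of points below $x$, and it lowers each by at most $1$.

If $\rank_C(w)<r$, then $w$ is not above $x$, so $\rank_P(w)=\rank_C(w)$.
If $\rank_C(w)\geq r$, then $w$ is not below $x$, so
$\rank_P(w)=c-\dualrank_C(w)$. The same formulas hold for
$Q\setminus\{\sigma(x)\}$. Hence every isomorphism from $C$ to
$Q\setminus\{\sigma(x)\}$ preserves the original ranks. \qed

For arbitrary ordered sets, we do not know whether the marked ranked deck
is reconstructible. Nor do we know whether one can reconstruct the marked
maximal deck, in which the points of $P\setminus\max(P)$ are distinguished
on each maximal card. Cintioli \cite{Cin} recovers the latter in width $3$
from the unmarked maximal deck and the type of $P\setminus\max(P)$. By
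Theorem \ref{main} and Proposition \ref{background}, both of these data are
now available in every width.

\end{document}
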